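\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}
\def\N{\mathbb N}
\def\P{\mathbb P}
\def\eps{\varepsilon}
\def\hf{\frac12}
\def\uw{\underline w}
\def\ow{\overline w}
\def\uh{\underline h}
\def\oh{\overline h}
\def\uL{\underline\Lambda}
\def\oL{\overline\Lambda}
\begin{document}

\title[Particle models with a wall and Markovian rows]{Interacting particle models with a wall:\\ the environments with Markovian rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Defosseux's model with a wall, particles push and block each other and make geometric jumps to the left and to the right. We let the parameter of the jumps depend arbitrarily on the time, the direction, the row, the particle and the site. We prove that all the rows are Markov chains if and only if the parameters can be chosen independent of the particle and subject to two explicit local equations. We then find the joint law of the rows along every space-like path. The solutions include a model for every birth and death chain with bounded rates, and a model governed by the Pieri formula for characters of $SO(2r+1)$ with unequal weights. A conjecture of Kuan follows.
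\end{abstract}
\maketitle

\section{Introduction}

In \cite{DefSO} M.~Defosseux studies particles on a half-line which make geometric jumps with a fixed parameter, alternately to the left and to the right, with the pushing and blocking rules of \cite{WW}. Her main theorem says that each row of particles, observed at integer times, is a Markov chain whose kernel comes from a Pieri formula for the orthogonal group. She treats a symplectic version with unequal weights in \cite{DefSp}, and J.~Kuan treats a partially reflecting wall in \cite{KuanSp}. In \cite{Kuan} Kuan identifies the law of one row at a fixed time with a marginal of a determinantal measure of \cite{BK}, and conjectures that the identification holds for all rows jointly.

For parameters that vary in space, the closest results are those of T.~Assiotis. He obtains Markovian rows in continuous time for general birth and death rates with a wall \cite{AsKM}. He also obtains them in discrete time, without a wall, for geometric jumps to the right with parameters of the form $\beta_ta_x/(1+\beta_ta_x)$ \cite{AsInh}; see also \cite{AN}. Each of these papers establishes the Markov property for a particular family of parameters.

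Our aim is to find all the parameters for which Defosseux's theorem holds. We allow the parameter to depend on the time, the direction, the row, the particle and the site, and we give a necessary and sufficient condition for the rows to be Markovian. The necessity assumes only the Markov property at integer times. In particular the kernels of the rows and their conditional laws are not prescribed, as they are in the classification of continuous time dynamics in \cite{BP}. We know of no earlier converse of this kind. The sufficiency follows the intertwining method of \cite{WW,DefSO}, applied to each half-step separately with weights which change from one half-step to the next.

Section~\ref{patterns} fixes the notation for patterns and Section~\ref{model} describes the model. The two equations, with two families of solutions, are given in Section~\ref{integrable}. The Markov kernels are constructed in Section~\ref{kernels}. Section~\ref{results} contains the statements and Section~\ref{proofs} their proofs.

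\section{Gelfand--Tsetlin patterns}\label{patterns}

Let $\N=\{0,1,\dots\}$. For $k\ge0$ and $i\ge1$ put
\[
r_k=\lceil k/2\rceil,\qquad E_k=\{s\in\N: s\equiv k-1 \bmod 2\},\qquad o^k_i=k+1-2i .
\]
The elements of $E_k$ are the sites of row $k$, and $o^k_i$ is the rest position of its $i$th particle. A variable which denotes a site always runs over the integers of the appropriate parity.

\begin{defn}
Let $W_k$ be the set of sequences $x=(x_1>\dots>x_{r_k})$ in $E_k$, completed by $x_0=+\infty$ and by $x_i=o^k_i$ for $i>r_k$.
\begin{enumerate}
\item For $x\in W_{k-1}$ and $y\in W_k$, we write $x\prec y$ if $y_i>x_i>y_{i+1}$ for all $i\ge1$.
\item For $y,y'\in W_k$, we write $y\preceq y'$ if $y'_i\ge y_i>y'_{i+1}$ for all $i\ge 1$.
\item A pattern is a sequence $x^1\prec x^2\prec\cdots$ with $x^k\in W_k$.
\end{enumerate}
\end{defn}

We identify $x\in W_k$ with the partition $\lambda_i=(x_i-o^k_i)/2$. Both relations then become the usual interlacing, and our patterns become the orthogonal Gelfand--Tsetlin patterns with nonnegative entries used in \cite{DefSO}. For a real $t\ge0$ and an integer $n\ge1$ we put
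\[
W_k(t)=\{x\in W_k: x_i=o^k_i\text{ for } i>t\},\qquad E_k(n)=\{s\in E_k:s\ge o^k_n\}.
\]
If $x\prec y$ and $y\in W_k(t)$, then $x\in W_{k-1}(t)$.

For a function $f$ and $x\in W_k$ we write $f[x]=\prod_{i=1}^{r_k}f(x_i)$. A family $w=(w_k)_{k\ge1}$ of positive functions on the sets $E_k$ defines functions $h_k$ on $W_k$, and Markov kernels $\Lambda_k$ from $W_k$ to $W_{k-1}$, by $h_1=1$ and
\begin{equation}\label{link}
h_k(y)=\sum_{x\prec y}h_{k-1}(x)\,w_{k-1}[x],\qquad
\Lambda_k(y,x)=\frac{h_{k-1}(x)\,w_{k-1}[x]}{h_k(y)}\,1_{x\prec y}.
\end{equation}

\section{An interacting particle model in an environment}\label{model}

An \emph{environment} is a family of numbers in $(0,1)$,
\[
p^n_{k,i}(s)\quad(s\in E_k,\ s\ge1),\qquad q^n_{k,i}(s)\quad (s\in E_k),
\]
indexed by $n\ge0$, $k\ge1$ and $1\le i\le r_k$, such that $\prod_sq^n_{k,i}(s)=0$. We use throughout the conventions
\[
p^n_{k,i}(0)=0,\qquad q^n_{k,i}(-1)=0,\qquad \bar p=1-p,\qquad\bar q=1-q .
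\]
A left jump of the particle $(k,i)$ from a site $m$ is made step by step. When it is at $s\ge0$, the particle goes on to $s-2$ with probability $p^n_{k,i}(s)$ and stops otherwise. It also stops at $-1$. The endpoint is denoted by $L^n_{k,i}(m)$. In a right jump the particle goes on from $s$ to $s+2$ with probability $q^n_{k,i}(s)$, and the endpoint $R^n_{k,i}(m)$ is almost surely finite. All the jumps are independent.

We define a process of patterns $(X(t))_{t\in\hf\N}$ with $X^k_i(0)=o^k_i$. Row $0$ has no particles. At the move from $t$ to $t+\hf$, called move $t$, the rows are updated in increasing order. Write $x,x'$ for row $k-1$ before and after the move, and $y,y'$ for row $k$. For $1\le i\le r_k$ we set
\begin{align*}
y'_i&=(x_i+1)\vee L^n_{k,i}\big(y_i\wedge(x'_{i-1}-1)\big)&&\text{if }t=n,\\
y'_i&=(x_{i-1}-1)\wedge R^n_{k,i}\big(y_i\vee(x'_i+1)\big)&&\text{if }t=n+\tfrac12 .
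\end{align*}
Thus a particle is pushed by the new row $k-1$, then jumps, and is blocked by the old row $k-1$. When $k$ is odd, the convention $x_{r_k}=-1$ produces the wall, and we call $(k,r_k)$ a wall particle. The law of $y'$ is denoted by $Q^t_k(x,x';y,\cdot)$.

Put $\eps_t=-1$ if $t\in\N$ and $\eps_t=1$ otherwise. We write $y\to y'$ for $y'\preceq y$ in the first case and for $y\preceq y'$ in the second. The rules show that if $x\prec y$ and $x\to x'$, then $x'\prec y'$ and $y\to y'$. They also show that $X^k(t)\in W_k(t)$.

Some parameters have no influence on the law of $X$. An example is $p^n_{k,i}(o^k_i)$, because a particle at its rest position cannot move to the left.

\section{Integrable environments}\label{integrable}

\begin{defn}
An environment is integrable if it does not depend on $i$ and if, for all $n,k\ge1$ and $s\in E_k(n)$,
\begin{align}
\frac{p^n_{k+1}(s+1)\,q^n_{k+1}(s+1)}{p^n_k(s+2)\,q^n_k(s)}
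&=\frac{\bar p^n_k(s)\,\bar q^n_{k+1}(s+1)}{\bar p^n_k(s+2)\,\bar q^n_{k+1}(s-1)},\label{A}\\
\frac{p^n_{k+1}(s+1)\,q^{n-1}_{k+1}(s+1)}{p^n_k(s+2)\,q^{n-1}_k(s)}
&=\frac{\bar p^n_{k+1}(s+1)\,\bar q^{n-1}_k(s+2)}{\bar p^n_{k+1}(s+3)\,\bar q^{n-1}_k(s)}.\label{B}
\end{align}
\end{defn}

Equation \eqref{B} is a first order recursion in $s$ for $p^n_{k+1}$, and \eqref{A} is one for $q^n_{k+1}$. So once the first row and the functions $q^0_k$ are given, each further row has at most one free constant per move on the sites concerned. The next two families will be shown to be integrable.

\subsection{Birth and death environments}\label{BD}
Let $\rho:\N\to(0,\infty)$ be bounded, put $\rho(-1)=0$, and let $\tau_0,\tau_1,\dots$ be positive numbers. Choose $c_n:\N\to(0,1)$ such that
\begin{equation}\label{cf}
c_n(s)=\tau_n\,\rho(s)\,(1-c_n(s))(1-c_n(s+1)),\qquad s\in\N .
\end{equation}
This is always possible. Indeed \eqref{cf} reads $c_n(s)=F_s(c_n(s+1))$, where
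\[
F_s(c)=\frac{\tau_n\rho(s)(1-c)}{1+\tau_n\rho(s)(1-c)}
\]
maps $[0,1]$ continuously into itself. A solution in $[0,1]^\N$ therefore exists by compactness. It is bounded away from $1$, hence also positive. We put $c_n(-1)=0$ and
\[
q^n_k(s)=c_n(s),\qquad p^n_k(s)=c_n(s-1).
\]

The model of \cite{DefSO} with parameter $\alpha\in(0,1)$ is the case $c_n(0)=2\alpha/(1+\alpha)$ and $c_n(s)=\alpha$ for $s\ge1$. Here $\rho(0)=2$, $\rho(s)=1$ for $s\ge1$, and $\tau_n=\alpha/(1-\alpha)^2$. To see this, use the coordinates of partitions. The particles other than the wall particles make ordinary geometric jumps. For a wall particle, a left jump followed by an unblocked right jump leads from $m$ to $l\ge1$ with probability
\[
2\,\frac{1-\alpha}{1+\alpha}\,\alpha^{m+l}+\sum_{j=1}^{m\wedge l}(1-\alpha)^2\alpha^{m+l-2j}
=\frac{1-\alpha}{1+\alpha}\big(\alpha^{|m-l|}+\alpha^{m+l}\big).
\]
This is the reflected kernel which that particle applies in one step in \cite{DefSO}. Its position at time $n+\hf$ is not used by any other particle. Hence the two models have the same law at integer times.

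\subsection{Unequal weights}\label{UW}
Let $\sigma\ge0$, and let $z_i$ and $\alpha_n$ be positive numbers with $\alpha_nz_i^{\pm1}<1$ for all $n,i$. Put $\theta_{2i-1}=z_i^{-1}$, $\theta_{2i}=z_i$, and
\[
p^n_k(s)=\alpha_n/\theta_k\quad(s\ge2),\qquad q^n_k(s)=\alpha_n\theta_k\quad(s\ge1),
\]
\[
q^n_k(0)=p^n_{k+1}(1)=\frac{\alpha_n(\theta_k+\sigma)}{1+\alpha_n\sigma}\quad(k\text{ odd}).
\]
When $\alpha_n$ is constant, $\sigma=0$ gives the symplectic model of \cite{DefSp}, while $\sigma=1$ and $z_i=1$ give the model of \cite{DefSO}.

\section{Markov kernels}\label{kernels}

In this section the environment does not depend on $i$. Fix a move $t$ and let $\eps=\eps_t$. Let $\pi_k=p^n_k$ if $t=n$, and $\pi_k=q^n_k$ if $t=n+\hf$. A \emph{scale} is a function $a^t_k$ which is positive on $E_k$, is also defined at $-1$ when $k$ is even, and satisfies
\[
a^t_k(s)=\pi_k(s)\,a^t_k(s+2\eps)\quad\text{whenever } s\ge-1\text{ and } s+2\eps\ge-1 .
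\]
It is unique up to a constant factor. Put $b^t_k(s)=(1-\pi_k(s))/a^t_k(s)$ for $s\in E_k$. If $s\in E_k$ and $\eps(s-m)\ge0$, a jump from $m$ reaches $s$ with probability $a^t_k(m)/a^t_k(s)$, and ends there with probability $a^t_k(m)b^t_k(s)$.

We attach to the move two families of positive weights:
\begin{align*}
\uw^t_k(s)&=\frac{a^t_{k+1}(s+\eps)-a^t_{k+1}(s-\eps)}{a^t_k(s)}
=\frac{a^t_{k+1}(s+\eps)}{a^t_k(s)}\big(1-\pi_{k+1}(s-\eps)\big),\\
\ow^t_k(s)&=a^t_{k+1}(s+\eps)\,b^t_k(s)=\frac{a^t_{k+1}(s+\eps)}{a^t_k(s)}\big(1-\pi_k(s)\big).
\end{align*}
They will describe the pattern before and after the move. Let $\uh^t_k,\uL^t_k$ and $\oh^t_k,\oL^t_k$ be given by \eqref{link} for these two families, and put
\begin{equation}\label{Pk}
P^t_k(y,y')=\frac{\oh^t_k(y')}{\uh^t_k(y)}\;a^t_k[y]\;b^t_k[y']\;1_{y\to y'},\qquad y,y'\in W_k .
\end{equation}
Proposition~\ref{intertwining} will show that $P^t_k$ is a Markov kernel.

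\begin{lem}\label{match}
Fix $n,k\ge1$. Equation \eqref{A} holds on $E_k(n)$ if and only if $\ow^n_k$ and $\uw^{n+1/2}_k$ are proportional on $E_k(n)$. Equation \eqref{B} holds on $E_k(n)$ if and only if $\ow^{n-1/2}_k$ and $\uw^n_k$ are proportional on $E_k(n)$.
\end{lem}
\begin{proof}
When $s$ is replaced by $s+2$, the quotient $a^t_{k+1}(s+\eps)/a^t_k(s)$ is multiplied by $p_{k+1}(s+1)/p_k(s+2)$ for a left move, and by $q_k(s)/q_{k+1}(s+1)$ for a right move. So each equation says that its two weights have the same ratio $w(s+2)/w(s)$.
\end{proof}

In a pattern whose $k$th row lies in $W_k(n)$, the particles of index $i>n$ in the first $k$ rows are at rest, and the other particles of row $l\le k$ lie in $E_l(n)$. In an integrable environment we therefore have, for $t\ge\hf$,
\begin{equation}\label{glue}
\uh^t_k\propto\oh^{t-1/2}_k\ \text{ on }W_k(t),\qquad \uL^t_k(y,\cdot)=\oL^{t-1/2}_k(y,\cdot)\ \text{ for }y\in W_k(t).
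\end{equation}
The case $t=\hf$ is trivial, since $W_k(\hf)$ has a single element.

\section{Results}\label{results}

Markov chains are allowed to be inhomogeneous in time. Our main result is the following.

\begin{theo}\label{main}
For an arbitrary environment, the following are equivalent.
\begin{enumerate}[(i)]
\item For every $k$, the process $(X^k(n))_{n\in\N}$ is a Markov chain.
\item For every $k$, the process $(X^k(t))_{t\in\hf\N}$ is a Markov chain.
\item The process $X$ has the same law as the model in some integrable environment.
\end{enumerate}
\end{theo}

The next theorem gives the kernels of the rows and their joint laws. Let $\mathcal F_{k,t}$ be the $\sigma$-field generated by the $X^l(t')$ with $l\ge k$ and $t'\le t$.

\begin{theo}\label{paths}
In an integrable environment,
\begin{align*}
\P\big(X^k(t+\tfrac12)=y\mid\mathcal F_{k,t}\big)&=P^t_k(X^k(t),y),&&k\ge1,\\
\P\big(X^{k-1}(t)=x\mid\mathcal F_{k,t}\big)&=\uL^t_k(X^k(t),x),&&k\ge2 .
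\end{align*}
Consequently $X^k(t)$ is a Markov chain, with these kernels, along every path made of steps $(k,t)\mapsto(k,t+\hf)$ and $(k,t)\mapsto(k-1,t)$.
\end{theo}

These are the space-like paths of \cite{BF}. For the two families of Section~\ref{integrable} the kernels take a simple form.

\begin{cor}\label{corBD}
The environments of Section~\ref{BD} are integrable. Let $D$ be the birth and death generator
\[
Df(s)=\rho(s)\big(f(s+2)-f(s)\big)+\rho(s-1)\big(f(s-2)-f(s)\big)
\]
on $E_k$, with $f=0$ at negative sites. Let $h_k$ and $\Lambda_k$ be given by \eqref{link} for the weight defined, in all rows, by $w(0)=w(1)=1$ and $w(s+2)=w(s)\rho(s)/\rho(s+1)$. Then $\uL^n_k=\Lambda_k$, and the transition kernel of $X^k$ from time $n$ to time $n+1$ is
\[
\frac{h_k(y')}{h_k(y)}\,\det\big[(1-\tau_nD)^{-1}(y_i,y'_j)\big]_{i,j=1}^{r_k}.
\]
\end{cor}

For a partition $\lambda$ with at most $r$ parts, put $|\lambda|=\sum\lambda_i$ and
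\[
\chi_\lambda(z)=\frac{\det[\varphi_{\lambda_i+r-i}(z_j)]_{i,j=1}^r}{\det[\varphi_{r-i}(z_j)]_{i,j=1}^r},\qquad
\varphi_l(z)=\frac{z^{l+1}-z^{-l-1}+\sigma(z^l-z^{-l})}{z-z^{-1}} .
\]
By Weyl's formula this Laurent polynomial is the irreducible character of $Sp(2r)$ when $\sigma=0$, and of $SO(2r+1)$ when $\sigma=1$. The interpolation between these characters is studied in \cite{BZ}.

\begin{cor}\label{corUW}
The environments of Section~\ref{UW} are integrable. In terms of partitions, the transition probability of $X^{2r}$ from $\lambda$ at time $n$ to $\beta$ at time $n+1$ is
\[
\prod_{i=1}^r(1-\alpha_nz_i)(1-\alpha_nz_i^{-1})\;\frac{\chi_\beta(z)}{\chi_\lambda(z)}
\sum_{c\preceq\lambda,\beta}\alpha_n^{|\lambda|+|\beta|-2|c|}\Big(1_{c_r>0}+\frac{1_{c_r=0}}{1+\alpha_n\sigma}\Big).
\]
\end{cor}

For $\sigma=1$ this is the Pieri kernel of \cite{DefSO}, with the dimensions replaced by characters. Our last statement is Conjecture~2.2 of \cite{Kuan}.

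\begin{cor}\label{corK}
In the model of \cite{DefSO} with parameter $\alpha$, the law of the whole pattern $X(n)$ is the determinantal measure which \cite{BK} associates with the function $\big((1-\alpha)^2/(1+\alpha^2-2\alpha x)\big)^n$.
\end{cor}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{paths}}
The first lemma extends to arbitrary scales the summations made for constant parameters in \cite[Lemma 8.3]{DefSO}.

\begin{lem}\label{local}
Suppose that the parameters of row $k\ge2$ at move $t$ do not depend on $i$. Write $a=a^t_k$, $b=b^t_k$, $\eps=\eps_t$ and $\delta(s)=a(s+\eps)-a(s-\eps)$. For $y,y'\in W_k$ and $x'\in W_{k-1}$,
\[
\sum_{x:\;x\prec y,\;x\to x'}\delta[x]\;Q^t_k(x,x';y,y')
=a[y]\,b[y']\prod_{j=1}^{r_{k-1}}a(x'_j+\eps)\;1_{y\to y'}\,1_{x'\prec y'} .
\]
\end{lem}
\begin{proof}
Both sides vanish unless $y\to y'$ and $x'\prec y'$, which we assume. Put
\begin{align*}
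m_i&=y_i\vee(x'_i+1),& M_j&=y_j\wedge(x'_j+1),& j^*&=j+1&&\text{if }\eps=1,\\
m_i&=y_i\wedge(x'_{i-1}-1),& M_j&=y_{j+1}\vee(x'_j-1),& j^*&=j&&\text{if }\eps=-1 .
\end{align*}
Particle $i$ jumps from $m_i$, and $x_j$ blocks particle $j^*$. The contributing $x$ are exactly those for which each $x_j$ lies strictly between $y'_{j^*}$ and $M_j$. So the sum factorizes.

Suppose that $i=j^*\le r_k$ and let $u=y'_i$. Particle $i$ ends at $u$ with probability $a(m_i)/a(u)$ if $x_j=u+\eps$, and with probability $a(m_i)b(u)$ otherwise. The sum over $x_j$ is therefore
\[
a(m_i)\Big(\frac{a(u+2\eps)-a(u)}{a(u)}+b(u)\big(a(M_j)-a(u+2\eps)\big)\Big)=a(m_i)\,b(u)\,a(M_j).
\]
The case $j^*>r_k$ occurs only for $\eps=1$, $k$ even and $j=r_k$. The sum over $x_j$ is then $a(M_j)-a(-1)=a(M_j)$. A particle $i$ which is blocked by no $x_j$ with $1\le j\le r_{k-1}$ contributes $a(m_i)b(y'_i)$. The left side is thus equal to
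\[
b[y']\prod_{i\le r_k}a(m_i)\prod_{j\le r_{k-1}}a(M_j).
\]
The numbers $m_i$ and $M_j$ in this product are a rearrangement of the numbers $y_i$, $i\le r_k$, and $x'_j+\eps$, $j\le r_{k-1}$. This proves the lemma.
\end{proof}

\begin{prop}\label{intertwining}
In an environment which does not depend on $i$, the $P^t_k$ are Markov kernels, and for $k\ge2$
\[
\sum_x\uL^t_k(y,x)\,P^t_{k-1}(x,x')\,Q^t_k(x,x';y,y')=P^t_k(y,y')\,\oL^t_k(y',x').
\]
\end{prop}
\begin{proof}
Since $\uw^t_{k-1}a^t_{k-1}=\delta$, the left side is the sum of Lemma~\ref{local} multiplied by $\oh^t_{k-1}(x')\,b^t_{k-1}[x']/\uh^t_k(y)$. The identity now follows from the definition of $\ow^t_{k-1}$. The kernel $P^t_1$ is the law of a single jump. Summing the identity over $(x',y')$ shows by induction on $k$ that $P^t_k$ is Markov.
\end{proof}

The first row is a Markov chain with kernels $P^t_1$. Suppose that $X^{k-1}$ is a Markov chain with kernels $P^t_{k-1}$. The jumps of row $k$ are independent of $X^{k-1}$, so $(X^{k-1},X^k)$ is a Markov chain with kernels $P^t_{k-1}(x,x')Q^t_k(x,x';y,y')$. We argue as Rogers and Pitman \cite{RP} do. Proposition~\ref{intertwining} and \eqref{glue} give, by induction on $t\ge\hf$,
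\begin{multline}\label{filter}
\P\big(X^k(t')=y^{t'}\text{ for all }t'\le t,\ X^{k-1}(t)=x\big)\\
=\oL^{t-1/2}_k(y^t,x)\prod_{t'<t}P^{t'}_k(y^{t'},y^{t'+1/2}),
\end{multline}
where $y^0$ is the row at rest. Hence $X^k$ is a Markov chain with kernels $P^t_k$.

This proves both formulas of the theorem with $\mathcal F_{k,t}$ replaced by the past of row $k$. Up to time $t$, the rows of index greater than $k$ are functions of this past and of jumps which are independent of the first $k$ rows. Conditioning on them therefore changes nothing. The last assertion holds because $\mathcal F_{k,t}$ increases along the paths considered. \qed

\subsection{Proof of Theorem \ref{main}}
Theorem~\ref{paths} shows that (iii) implies (ii), and (ii) clearly implies (i). Assume (i). We change the parameters row by row and move by move, without changing the law of $X$, so as to obtain an integrable environment. There is nothing to do for row $1$.

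Let $k\ge2$. Suppose that the parameters of rows $1,\dots,k-1$ do not depend on $i$ and satisfy all the equations which involve only these rows. By the preceding proof, $X^{k-1}$ is a Markov chain with kernels $P^t_{k-1}$, and $(X^{k-1},X^k)$ is a Markov chain.

Say that row $k$ is \emph{settled up to time $n$} if its parameters $p^m,q^m$ with $m<n$ do not depend on $i$, and if \eqref{A} and \eqref{B} hold with $(m,k-1)$ in place of $(n,k)$ for $1\le m<n$. Before time $1$ only the first particle of the row can move. Giving its parameters to the other particles settles the row up to time $1$.

Suppose that the row is settled up to time $n\ge1$. It suffices to settle it up to time $n+1$ by changing only $p^n_{k,i}$ and $q^n_{k,i}$, which we abbreviate to $p_i$ and $q_i$. We also write $o_i=o^k_i$. The proof of \eqref{filter} applies for $t\le n$. So every $y\in W_k(n)$ has positive probability at time $n$, and given $X^k(n)=y$ the law of $X^{k-1}(n)$ is $\oL^{n-1/2}_k(y,\cdot)$.

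We denote rows $k-1$ and $k$ at times $n$, $n+\hf$, $n+1$ by $x,x',x''$ and $y,y',y''$. For $y\in W_k(n)$ put
\[
G(y;x'',y'')=\P\big(X^{k-1}(n+1)=x'',\ X^k(n+1)=y''\mid X^k(n)=y\big).
\]

\medskip\noindent\emph{Step 1. For fixed $y''$, the nonzero functions $G(y;\cdot,y'')$ are proportional to each other.}

For $\xi\prec y''$, let $T(\xi,\cdot)$ be the law of $X^k(n+2)$ when the pair of rows starts from $(\xi,y'')$ at time $n+1$. Let $\nu_y$ be $G(y;\cdot,y'')$ normalized to have mass one. Given $X^k(n)=y$ and $X^k(n+1)=y''$, the law of $X^k(n+2)$ is the finite sum $\sum_\xi\nu_y(\xi)T(\xi,\cdot)$. By (i) it does not depend on $y$. It is therefore enough to show that the measures $T(\xi,\cdot)$ are linearly independent.

Put $\xi^+=(\xi_i+1)_{i\le r_k}$. Because of the blocking in the left move, $T(\xi,\cdot)$ is carried by the rows which are coordinatewise at least $\xi^+$. Moreover $T(\xi,\xi^+)>0$. Indeed row $k-1$ may stay still during both moves, while each particle of row $k$ goes left until it is blocked and then stays still. The matrix $T(\xi,\tilde\xi^+)$ is thus triangular for the coordinatewise order, with a positive diagonal.

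\medskip\noindent\emph{Step 2. A computation of $G$.}

Define positive functions on $E_{k-1}$ by
\[
\omega=\ow^{n-1/2}_{k-1}\,a^n_{k-1},\qquad \omega'=b^n_{k-1}\,a^{n+1/2}_{k-1}.
\]
By \eqref{Pk}, and by \eqref{glue} for row $k-1$, the probability of $(x,x',x'')$ given $y$ is
\begin{equation}\label{lower}
f(y)\,f'(x'')\,\omega[x]\,\omega'[x']\;1_{x\prec y}\,1_{x'\preceq x}\,1_{x'\preceq x''}
\end{equation}
for some positive functions $f$ and $f'$.

Let $d=n\wedge r_{k-1}$ and fix $1\le j\le d$. Take $u\in o_{j+1}+2\N$ if $j<r_k$. If $j=r_k$, take $u=o_{j+1}=-1$ and read $q_{j+1}(u)$ as $0$. Take a site $v>u$ of $E_k$, and define $y''$ by
\[
y''_i=v+2(j-i)\ \ (i\le j),\qquad y''_{j+1}=u,\qquad y''_i=o_i\ \ (i>j+1).
\]
For $\eta,\zeta\in\{u+2,u+4,\dots,v\}$, define $y\in W_k(n)$ and $x''\prec y''$ by
\[
y_j=\eta,\qquad x''_j=\zeta-1,\qquad y_i=x''_i+1=y''_{i+1}+2\quad(i\ne j).
\]

The rules of the model impose $y''_{i+1}<x'_i\le x_i<y'_i\le y_i$ for all $i$. For $i\neq j$ this forces $x_i=x'_i=y_i-1$ and $y'_i=y_i$. The only free variables are $s=x'_j$, $\xi=x_j$ and $\eta'=y'_j$, and their range is
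\[
u<s\le\xi<\eta'\le\eta,\qquad s<\zeta .
\]
Let $g_j$ and $a_j$ be scales for the left parameters $p_j$ and the right parameters $q_j$. Up to factors which depend only on $y''$, the jumps of row $k$ contribute as follows.
\begin{itemize}
\item The left jump of particle $j$, from $\eta$ to $\eta'$, gives $g_j(\eta)/g_j(\eta')$, multiplied by $\bar p_j(\eta')$ if $\xi<\eta'-1$.
\item The right jump of particle $j$, from $\eta'\vee\zeta$ to $v$, gives $a_j(\eta'\vee\zeta)$.
\item The right jump of particle $j+1$, from $o_{j+1}$ to $u$, gives $1$ if $s=u+1$ and $\bar q_{j+1}(u)$ otherwise.
\end{itemize}
Every other jump is blocked at once, except the right jump of particle $1$ when $j>1$, which gives the constant $\bar q_1(y''_1)$.

Combining this with \eqref{lower}, we see that $G(y;x'',y'')$ is the product of a positive function of $\eta$, a positive function of $\zeta$, and $\sum_{u<\eta'\le\eta}\Gamma(\eta',\zeta)/g_j(\eta')$, where
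\begin{align}
\Gamma(\eta',\zeta)&=a_j(\eta'\vee\zeta)\Big(\mu_{\eta'}(u+1)+\bar q_{j+1}(u)\sum_{u+1<s<\eta'\wedge\zeta}\mu_{\eta'}(s)\Big),\notag\\
\mu_{\eta'}(s)&=\omega'(s)\Big(\omega(\eta'-1)+\bar p_j(\eta')\sum_{s\le\xi<\eta'-1}\omega(\xi)\Big).\label{mu}
\end{align}
By Step 1, this matrix indexed by $(\eta,\zeta)$ has rank one. Taking differences in $\eta$, we find that $\Gamma(v,\cdot)$ is proportional to $\Gamma(u+2,\cdot)$, hence to $a_j$. That is,
\[
\mu_v(u+1)+\bar q_{j+1}(u)\sum_{u+1<s<\zeta}\mu_v(s)=\mu_v(u+1)\frac{a_j(\zeta)}{a_j(u+2)},\qquad u<\zeta\le v .
\]
Taking differences in $\zeta$, we obtain
\begin{equation}\label{key}
\frac{\mu_v(s)}{\bar q_j(s-1)\,a_j(s+1)}=\frac{\mu_v(u+1)}{\bar q_{j+1}(u)\,a_j(u+2)},\qquad u+3\le s<v .
\end{equation}
Note that $\mu_v$ depends on $j$ but not on $u$.

\medskip\noindent\emph{Step 3. The right jumps.}

The choice $u=o_{j+1}$ shows that the left side of \eqref{key} does not depend on $s$ for $o_j<s<v$. Suppose that $j<r_k$ and $u\ge o_j$, and take $v\ge u+4$. The value $s=u+1$ lies in this range, so \eqref{key} gives
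\[
q_{j+1}(u)=q_j(u),\qquad u\ge o_j .
\]
Let $e=(d+1)\wedge r_k$ and $q=q_e$. A particle $i\le e$ only visits sites $u\ge o_i$, where $q_i=q$. A particle $i>e$ has $i>n+1$ and stays at rest. We may therefore replace every $q_i$ by $q$. If $a$ is a scale for $q$, then \eqref{key} with $u=o_{j+1}$ becomes
\begin{equation}\label{key2}
\mu_v(s)=C_{j,v}\big(a(s+1)-a(s-1)\big),\qquad o_{j+1}<s<v,
\end{equation}
for some $C_{j,v}>0$.

\medskip\noindent\emph{Step 4. The left jumps.}

Define a positive function $\gamma$, which does not depend on $j$, by
\begin{equation}\label{gamma}
\gamma(s-1)\,\omega'(s)=a(s+1)-a(s-1),\qquad s\in E_{k-1}.
\end{equation}
By \eqref{mu} and \eqref{key2},
\begin{equation}\label{key3}
\omega(v-1)+\bar p_j(v)\sum_{s\le\xi<v-1}\omega(\xi)=C_{j,v}\,\gamma(s-1),\qquad o_{j+1}<s<v .
\end{equation}
Hence $\bar p_j(v)\,\omega(s)=C_{j,v}(\gamma(s-1)-\gamma(s+1))$ for $o_{j+1}<s\le v-3$. The sites $s>o_{d+1}$ of $E_{k-1}$ are those of $E_{k-1}(n)$. Taking $j=d$ and $v$ arbitrarily large, we get a constant $C>0$ such that
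\begin{equation}\label{gamma2}
\gamma(s-1)-\gamma(s+1)=C\,\omega(s),\qquad s\in E_{k-1}(n).
\end{equation}
It follows that $\bar p_j(v)=C\,C_{j,v}$ for $j\le d$ and $v>o_j$. Equation \eqref{key3} at $s=v-1$ gives $C_{j,v}=\omega(v-1)/\gamma(v-2)$. By \eqref{gamma2} we conclude that
\[
p_j(v)=\gamma(v)/\gamma(v-2),\qquad j\le d,\quad v>o_j .
\]

Put $p(v)=\gamma(v)/\gamma(v-2)$ for $v\ge o_d$. Here $o_d\ge1$, and $p(v)\in(0,1)$ by \eqref{gamma2}. Choose $p(v)\in(0,1)$ arbitrarily for $1\le v<o_d$. We may replace $p_i$ by $p$ for $i\le d$, since only the sites $v>o_i$ matter. We may also do so for $i>n$, since these particles are at rest.

Suppose that all the particles of row $k$ are given the parameters $p$ and $q$. Then \eqref{gamma2} says that $\uw^n_{k-1}\propto\ow^{n-1/2}_{k-1}$ on $E_{k-1}(n)$, and \eqref{gamma} says that $\ow^n_{k-1}\propto\uw^{n+1/2}_{k-1}$ on the same set. By Lemma~\ref{match}, the row is then settled up to time $n+1$.

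\medskip\noindent\emph{Step 5. The wall particle.}

One particle is not covered by Step 4, namely the wall particle $r=r_k$ when $k$ is odd and $n\ge r$. We must show that $p_r=p$. Let $\tilde G$ be defined as $G$, for the model in which this particle also uses $p$. That model is settled up to time $n+1$, so by \eqref{filter}
\[
\tilde G(y;x'',y'')=(P^n_kP^{n+1/2}_k)(y,y'')\;\oL^{n+1/2}_k(y'',x'').
\]

Suppose that $p_r\ne p$, and let $s\ge2$ be the smallest site where they differ. Take $y_i=s+2(r-i)$ for $i\le r$, and $y''=(y_1,\dots,y_{r-1},0)$. A wall particle at $0$ makes no left jump, so $G(y'';\cdot,y'')=\tilde G(y'';\cdot,y'')$. Since $y''\preceq y$, the function $\tilde G(y;\cdot,y'')$ is a positive multiple of this one. By Step 1, the ratio
\[
G(y;x'',y'')/\tilde G(y;x'',y'')
\]
does not depend on $x''\prec y''$.

In any trajectory from $y$ to $y''$, the wall particle jumps left from $s\wedge(x'_{r-1}-1)$ to $0$. The probabilities of the trajectory in the two models are therefore equal if $x'_{r-1}<s$, and have ratio $p_r(s)/p(s)\neq1$ if $x'_{r-1}>s$. When $x''_{r-1}=1$ only the first case occurs, so $G=\tilde G$. When $x''_i=y_i-1$ for all $i<r$, the trajectory with $x=x'=x''$ and $y'=y''$ has positive probability and falls in the second case, so $G\ne\tilde G$. This contradiction completes the induction. \qed

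\subsection{Proof of Corollary \ref{corBD}}
Fix $n$ and write $c=c_n$. Let $g$ be a positive function on $\{-1,0,1,\dots\}$ with $g(s+1)=c(s)g(s-1)$ for $s\ge0$. We may take $a^n_k=g$, and $a^{n+1/2}_k(s)=1/g(s-1)$ for $s\ge0$. Then
\begin{align*}
\ow^n_k(s)=\uw^{n+1/2}_k(s)&=\frac{g(s-1)}{g(s)}\,(1-c(s-1)),\\
\uw^n_k(s)=\ow^{n+1/2}_k(s)&=\frac{g(s-1)}{g(s)}\,(1-c(s)).
\end{align*}
By \eqref{cf}, the ratio of the values of the second function at $s+2$ and at $s$ is
\[
\frac{c(s)(1-c(s+2))}{c(s+1)(1-c(s))}=\frac{\rho(s)}{\rho(s+1)} .
\]
So this function is proportional to $w$ on $E_k$, for every $n$. Thus $\uL^n_k=\Lambda_k$, and the environment is integrable by Lemma~\ref{match}.

Consider the matrices on $E_k$
\[
A(m,s)=a^n_k(m)b^n_k(s)1_{s\le m},\qquad B(m,s)=a^{n+1/2}_k(m)b^{n+1/2}_k(s)1_{s\ge m}.
\]
We have $\det[1_{y_i\le y'_j}]=1_{y\preceq y'}$. Hence \eqref{Pk} and the Cauchy--Binet formula give
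\[
P^n_kP^{n+1/2}_k(y,y')=\frac{h_k(y')}{h_k(y)}\det[AB(y_i,y'_j)].
\]
Since $c$ is bounded away from $1$, both matrices are invertible on bounded functions, with
\[
A^{-1}f(s)=\frac{f(s)-c(s-1)f(s-2)}{1-c(s-1)},\qquad B^{-1}f(s)=\frac{f(s)-c(s)f(s+2)}{1-c(s)} .
\]
By \eqref{cf}, the coefficients of $f(s+2)$ and $f(s-2)$ in $B^{-1}A^{-1}f(s)$ are $-\tau_n\rho(s)$ and $-\tau_n\rho(s-1)$. The three coefficients add up to $1$. Thus $AB=(1-\tau_nD)^{-1}$. \qed

\subsection{Proof of Corollary \ref{corUW}}
For odd $k$, the numbers $\bar q^n_k(0)$ and $\bar p^n_{k+1}(1)$ are the values of the same functions at large sites, divided by $1+\alpha_n\sigma$. Moreover $q^n_{k+1}(1)=p^n_k(2)$. It follows that both sides of \eqref{A} are always equal to $1$. Both sides of \eqref{B} are equal to $1$ for $s\ge1$, and to $(1+\alpha_{n-1}\sigma)/(1+\alpha_n\sigma)$ for $s=0$. So the two equations hold at all sites.

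The weights $\uw^n_k$ and $\ow^{n+1/2}_k$ are both proportional to the weight $w_k$ given by
\[
w_k(s)=(\theta_k/\theta_{k+1})^{s/2}\quad(s\ge1),\qquad w_k(0)=\theta_k/(\theta_k+\sigma).
\]
Let $h_k$ be the corresponding functions \eqref{link}, and put $H_k(\lambda)=\theta_k^{|\lambda|}h_k(\lambda)$. Put also $d_k=(1-\alpha_n\theta_k)(1-\alpha_n/\theta_k)$. Evaluating at a large site, we see that the product of the two constants $\ow^n_k/\uw^{n+1/2}_k$ and $\ow^{n+1/2}_k/\uw^n_k$ is $d_k/d_{k+1}$. So \eqref{Pk} gives the stated formula with $H_{2r}$ in place of $\chi$, the constant in front being
\[
d_{2r}^{\,r}\prod_{k<2r}(d_k/d_{k+1})^{r_k}=\prod_{i=1}^rd_{2i-1}=\prod_{i=1}^r(1-\alpha_nz_i)(1-\alpha_nz_i^{-1}).
\]

It remains to show that $H_{2r}(\lambda)/H_{2r}(0)=\chi_\lambda(z)$. By continuity we may assume that the numbers $\kappa_j=z_j+z_j^{-1}$ are distinct. Write the sites of rows $2r$, $2r-1$ and $2r-2$ as $2l_i+1$, $2m_i$ and $2l'_i+1$. Up to constant factors, \eqref{link} reads
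\begin{align*}
H_{2r}(l)&=\sum_{l_{i+1}<m_i\le l_i}z_r^{|l|-|m|}(1+\sigma z_r)^{-1_{m_r=0}}H_{2r-1}(m),\\
H_{2r-1}(m)&=\sum_{m_{i+1}\le l'_i<m_i}z_r^{|l'|-|m|}H_{2r-2}(l'),
\end{align*}
with $H_0=1$. Put $\psi_j(m)=\varphi_m(z_j)-z_r\varphi_{m-1}(z_j)$. Since $\varphi_0=1$ and $\varphi_{-1}=-\sigma$,
\[
\varphi_l(z_j)=\sum_{m=0}^lz_r^{l-m}(1+\sigma z_r)^{-1_{m=0}}\,\psi_j(m).
\]
By the Cauchy--Binet formula, the first recursion sends $\det[\psi_j(m_i)]$ to $\det[\varphi_{l_i}(z_j)]$.

Next, the relation $\varphi_{m+1}(z_j)+\varphi_{m-1}(z_j)=\kappa_j\varphi_m(z_j)$ gives
\[
z_r^{m+1}\psi_j(m+1)-z_r^m\psi_j(m)=(\kappa_j-\kappa_r)\,z_r^{m+1}\varphi_m(z_j).
\]
In particular the last column of the matrix $[z_r^{m_i}\psi_j(m_i)]$ is constant and nonzero. Subtracting consecutive rows shows that the second recursion sends $\det[\varphi_{l'_i}(z_j)]_{i,j<r}$ to a nonzero multiple of $\det[\psi_j(m_i)]$. By induction on $r$, the function $H_{2r}$ is proportional to $\det[\varphi_{l_i}(z_j)]$, where $l_i=\lambda_i+r-i$. \qed

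\subsection{Proof of Corollary \ref{corK}}
For this model, the weight $w$ of Corollary~\ref{corBD} equals $2$ at the positive even sites and $1$ at the other sites. The factor $2$ counts the two signs allowed for the last entry of an odd row in an orthogonal pattern. So $h_k(\lambda)$ is the dimension of the irreducible representation of $SO(k+1)$ with highest weight $\lambda$, and $\Lambda_k$ is the branching kernel denoted by $T^k_{k-1}$ in \cite{Kuan}. By Theorem~\ref{paths},
\[
\P\big(X^1(n)=x^1,\dots,X^k(n)=x^k\big)=\P\big(X^k(n)=x^k\big)\prod_{l=2}^k\Lambda_l(x^l,x^{l-1}).
\]
(For this particular model, the conditional law of one row given the next is already implicit in the intertwining of \cite{DefSO}.) The measure of \cite{BK} has the same factorization by construction. Theorem~2.1 of \cite{Kuan} states that its $k$th row has the law of $X^k(n)$. The two laws therefore agree on the first $k$ rows, for every $k$. \qed

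\begin{thebibliography}{00}
\bibitem{AsKM} T. Assiotis, Random surface growth and Karlin--McGregor polynomials, Electron. J. Probab. 23 (2018); arXiv:1709.10444.
\bibitem{AsInh} T. Assiotis, On some integrable models in inhomogeneous space, arXiv:2310.18055.
\bibitem{AN} T. Assiotis and M. F. Nyamundanda, Non-colliding space-time inhomogeneous Markov chains, arXiv:2606.27261.
\bibitem{BZ} E. Bisi and N. Zygouras, Transition between characters of classical groups, decomposition of Gelfand--Tsetlin patterns and last passage percolation, arXiv:1905.09756.
\bibitem{BF} A. Borodin and P. L. Ferrari, Anisotropic growth of random surfaces in $2+1$ dimensions, Comm. Math. Phys. 325 (2014), 603--684.
\bibitem{BK} A. Borodin and J. Kuan, Random surface growth with a wall and Plancherel measures for $O(\infty)$, Comm. Pure Appl. Math. 63 (2010), 831--894.
\bibitem{BP} A. Borodin and L. Petrov, Nearest neighbor Markov dynamics on Macdonald processes, arXiv:1305.5501.
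\bibitem{DefSO} M. Defosseux, An interacting particle model and a Pieri-type formula for the orthogonal group, J. Theoret. Probab. 26 (2013); arXiv:1012.0117.
\bibitem{DefSp} M. Defosseux, Interacting particle models and the Pieri-type formulas: the symplectic case with non equal weights, Electron. Commun. Probab. 17 (2012), no. 32.
\bibitem{Kuan} J. Kuan, Asymptotics of a discrete-time particle system near a reflecting boundary, J. Stat. Phys. 150 (2013), 398--411; arXiv:1203.1660.
\bibitem{KuanSp} J. Kuan, An interacting particle system with geometric jump rates near a partially reflecting boundary, arXiv:1601.05398.
\bibitem{RP} L. C. G. Rogers and J. W. Pitman, Markov functions, Ann. Probab. 9 (1981), 573--582.
\bibitem{WW} J. Warren and P. Windridge, Some examples of dynamics for Gelfand--Tsetlin patterns, Electron. J. Probab. 14 (2009), 1745--1769.
\end{thebibliography}
\end{document}
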